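\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\FF{{\mathbb F}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\cB{{\cal B}}
\newcommand\cC{{\cal C}}
\newcommand\cD{{\cal D}}
\newcommand\cE{{\cal E}}
\newcommand\cZ{{\cal Z}}
\newcommand\fb{{\mathfrak b}}
\newcommand\ph{\varphi}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\He{{\rm He}}
\newcommand\ad{{\rm ad}}
\newcommand\pt{{\rm pt}}
\newcommand\HQ{H^2_Q}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Vect{Vec}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\im{im}
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand\qed{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{de}{Definition}
\newtheorem{lm}{Lemma}

\begin{document}
\title{Fusion categories of dimension $p^4$ up to Morita equivalence}
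\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $p$ be an odd prime. We classify the modular categories of dimension $p^n$ for $n\le 8$. This yields the Morita classification of the fusion categories of dimension $p^4$ or, equivalently, the classification of the twisted Drinfeld doubles of groups of order $p^4$. There are $311$ classes for $p=3$ and
$\frac12\big(11p^2+103p+214+9\gcd(p-1,4)+6\gcd(p-1,3)\big)$ classes for $p\ge5$.
\end{abstract}
\tableofcontents

\section{Introduction}

All fusion categories in this paper are over $\CC$, and dimension means Frobenius--Perron dimension. Two fusion categories are Morita equivalent if and only if their centres are braided equivalent \cite{ENO2}. For an odd prime $p$, every fusion category of dimension $p^m$ is Morita equivalent to a pointed one, given by a group $H$ of order $p^m$ and a class $\omega\in H^3(H,\CC^\times)$, see \cite{DGNO1}. But the pair $(H,\omega)$ is far from unique, so this is not yet a classification.

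Naidu \cite{N} and Uribe \cite{U} found criteria for the Morita equivalence of two such pairs. The classes have been determined for $|H|=8$ in \cite{GMN,MU}, for $|H|<32$ by computer in \cite{MS}, and for $|H|=p^3$ by Maya, Mej\'{\i}a Casta\~no and Uribe \cite{MMU}, who obtain $5p+32$ classes for odd $p$. To our knowledge the case $|H|=p^4$ was open for every odd prime. Modular categories of dimension $p^n$, centres or not, are known to be pointed for odd $p$ and $n\le4$, see \cite{DN}. This fails for $n=5$, see \cite{BD}.

The approach of \cite{MS,MMU} is to list all pairs $(H,\omega)$ and then to find the coincidences. For order $p^4$ there are fifteen groups, and $H^3(H,\CC^\times)$ can have $p^{14}$ elements. We work with the centre instead. Using the lower central series, we attach to each modular category of odd prime power dimension a canonical Tannakian subcategory. This identifies the set of equivalence classes of such categories with
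\begin{equation}\label{scheme}
\coprod_{(L,A)}\HQ(L,A)_\sharp\,/\,(\Aut(L)\times O(A)).
\end{equation}
Here $L$ runs through the finite $p$-groups, $A$ runs through the metric $p$-groups, and $\HQ(L,A)_\sharp$ is a set of admissible quadratic cohomology classes. No further identifications occur. Moreover, in dimension at most $p^8$ only three non-trivial groups $L$ contribute.

Our canonical subcategory is the categorical counterpart of the canonical isotropic ideal of a metric Lie algebra, and (\ref{scheme}) is the counterpart of the classification scheme of Kath and Olbrich \cite{KO}. The technique of bounding the admissible data in low dimension and then computing orbits is used for nilpotent Lie algebras in \cite{K}. The general analogy between modular categories and metric Lie algebras is explained in \cite{DGNO2}. Green and Nikshych \cite{GrN} obtain a complete invariant of braided fusion categories from another canonical subcategory, the intersection of the maximal Tannakian ones.

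In Section \ref{S2} we establish (\ref{scheme}). In Section \ref{S3} we show that the non-pointed modular categories of dimension at most $p^8$ fall into five types. In Section \ref{S4} we determine the orbits for each type. The results are collected in Theorems \ref{T1} and \ref{T2} at the end. Since \cite{MS} covers the order $16$, this completes the Morita classification of pointed fusion categories of dimension $p^4$ for all primes.

\section{Quadratic cohomology and admissible triples}\label{S2}

From now on $p$ is odd. We put $\TT=\ZZ[1/p]/\ZZ\subset\CC^\times$ and identify $\FF=\FF_p$ with the subgroup of order $p$ in $\TT$. For a finite $p$-group $L$ and $k>0$ we write $H^k(L)$ for $H^k(L,\TT)=H^k(L,\CC^\times)$. The lower central series of a group $G$ is denoted by $G=G^1\supset G^2\supset\cdots$.

A {\it metric group} is a finite abelian $p$-group $A$ with a non-degenerate symmetric form $\la\cdot,\cdot\ra:A\times A\to\TT$. The pointed braided category with quadratic form $\frac12\la a,a\ra$ is denoted by $\cC(A)$. Let $L$ act trivially on $A$ and consider the pairs
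$$(\alpha,\gamma)\in C^2(L,A)\times C^3(L,\TT),\qquad d\alpha=0,\quad d\gamma=\tfrac12\la\alpha\cup\alpha\ra .$$
For $\tau\in C^1(L,A)$ and $\sigma\in C^2(L,\TT)$ we identify $(\alpha,\gamma)$ with
$$\Big(\alpha+d\tau,\ \gamma+d\sigma+\tfrac12\big(\la\alpha\cup\tau\ra+\la\tau\cup\alpha\ra+\la\tau\cup d\tau\ra\big)\Big).$$
The resulting set is the {\it quadratic cohomology} $\HQ(L,A)$. Its fibre over $\alpha\in H^2(L,A)$ is non-empty if and only if $\la\alpha\cup\alpha\ra=0$ in $H^4(L)$. In this case it is a torsor under
\begin{equation}\label{Q}
Q_\alpha=H^3(L)\,/\,\la\alpha\cup\Hom(L,A)\ra .
\end{equation}
Classes with coefficients in $A_1$ and $A_2$ can be added to give a class with coefficients in $A_1\perp A_2$.

In topological terms, $\HQ(L,A)$ is the set of homotopy classes of maps from $BL$ to the space $X_A$ with $\pi_2=A$, $\pi_3=\CC^\times$ and $k$-invariant $\frac12\la\iota\cup\iota\ra$. Since $X_A$ is simply connected, inner automorphisms of $L$ act trivially on $\HQ(L,A)$.

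By a {\it modular category} we mean a non-degenerate braided fusion category $\cC$ whose dimension is a power of $p$. It is nilpotent and has a spherical structure with positive dimensions \cite{ENO1,GN}. For a fusion subcategory $\cD$, let $\cD'$ be its centralizer and $\cD_\pt$ its maximal pointed subcategory. Let $\cD_\ad$ be the subcategory generated by the objects $X\otimes X^*$ with $X\in\cD$ simple. By \cite[\S3]{DGNO2} we have $\cD''=\cD$ and
\begin{gather}
\dim\cD\,\dim\cD'=\dim\cC,\qquad
\dim(\cD_1\vee\cD_2)\dim(\cD_1\cap\cD_2)=\dim\cD_1\dim\cD_2,\label{dim}\\
X\in(\cD_\ad)'\iff X\otimes X^*\in\cD'\qquad\mbox{for simple }X\in\cC.\label{co}
\end{gather}
By (\ref{dim}) the fusion subcategories form a modular lattice. By (\ref{co}) we have $(\cC_\ad)'=\cC_\pt$, and $\cD\mapsto\cD_\ad$ preserves joins.

The first proposition is a special case of the extension theory of \cite{DGNO2,ENO3}.

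\begin{pr}\label{P1}
Consider pairs $(\cC,\cE)$, where $\cC$ is modular and $\cE\subset\cC$ is Tannakian with $(\cE')_\ad\subset\cE$. Their equivalence classes correspond bijectively to the isomorphism classes of triples $(L,A,\ph)$ with $\ph\in\HQ(L,A)$. We have $\cE=\Rep(L)$ and $\dim\cC=|L|^2|A|$.
\end{pr}
\proof
By \cite[\S4.4]{DGNO2}, de-equivariantization identifies the non-degenerate braided categories containing $\Rep(L)$ with the faithfully graded braided $L$-crossed categories $\cB=\bigoplus_{x\in L}\cB_x$ for which $\cB_1$ is non-degenerate. Here $\cC=\cB^L$ and $\cE'=\cB_1^L$. The condition $(\cE')_\ad\subset\cE$ says that each simple object of $\cE'$ becomes a multiple of an invertible object in $\cB_1$. This means that $\cB_1=\cC(A)$ and that $L$ acts trivially on $A$.

By \cite[Theorem 7.12]{ENO3}, the $L$-crossed extensions of $\cC(A)$ are classified by homotopy classes of maps from $BL$ to the classifying space of the Picard 2-groupoid of $\cC(A)$. This space has $\pi_1=O(A)$, $\pi_2=A$ and $\pi_3=\CC^\times$. The $k$-invariant of its universal cover is the quadratic form of $\cC(A)$, see \cite[\S\S7, 8]{ENO3} and \cite[\S5]{CGPW}. So the universal cover is $X_A$, and the extensions with trivial action on $A$ are given by $\HQ(L,A)$.

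Since $H^3(K(A,2),\CC^\times)=0$, a self-equivalence of $X_A$ is determined up to homotopy by its effect on homotopy groups. Hence a change of the identification $\cB_1=\cC(A)$ acts on $\HQ(L,A)$ through the obvious action of $O(A)$. A change of the identification $\cE=\Rep(L)$ acts through $\Aut(L)$.
\qed

We write $\cC(L,A,\ph)$ for the category $\cC$. Each $\cB_x$ is equivalent to $\cB_1$ as a module category and has dimension $|A|$. So $\cB=\Vect_G^\Omega$ is pointed. Here
$$0\to A\to G\to L\to 1$$
is the central extension with class $\alpha$, and $L$ acts on $G$ by conjugation. Adding a class in $H^3(L)$ to $\ph$ changes the associator $\Omega$ by the inflation of this class, up to a sign convention \cite[\S8]{ENO3}. By \cite[Corollary 3.30]{DMNO} the centre of $\cB$ is
\begin{equation}\label{centre}
\cZ(\Vect_G^\Omega)\cong\cC\boxtimes\cC(A)^{\rm rev}.
\end{equation}

The image in $\cB$ of a simple object $X\in\cC$ is a multiple of the sum over a conjugacy class of $G$. We call this class the {\it support} of $X$. Every class occurs. The supports of the simple objects of a fusion subcategory $\cD$ form a normal subgroup $S(\cD)\subset G$. We have $\cD\subset\cE$ if and only if $S(\cD)=1$, and $\cD\subset\cE'$ if and only if $S(\cD)\subset A$.

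\begin{lm}\label{L1}
\begin{itemize}
\item[(i)] If $\cE\subset\cD$, then $\cD$ contains all simple objects with support in $S(\cD)$, and $\dim\cD=|L|\,|S(\cD)|$.
\item[(ii)] $S(\cD_\ad)=[G,S(\cD)]$.
\item[(iii)] $\cD'\cap\cE=\Rep(G/AS(\cD))$.
\item[(iv)] $A\cap S(\cD')=(A\cap S(\cD))^\perp$.
\end{itemize}
\end{lm}
\proof
If simple objects $X$ and $Y$ have the same support, then $Y$ occurs in the tensor product of $X$ with the regular representation. This gives (i). If $X$ has support $K$, then the image of $X\otimes X^*$ has the constituents $KK^{-1}$, whence (ii). The double braiding of $V\in\Rep(L)$ with a summand of degree $x\in L$ is the action of $x$ on $V$. This gives (iii).

The groups $I=A\cap S(\cD)=S(\cD\cap\cE')$ and $J=A\cap S(\cD')$ are orthogonal, since $\cE'\to\cC(A)$ is braided. We apply (i) to $(\cD\cap\cE')\vee\cE$ and use (\ref{dim}) to get
$$|I|=\frac{\dim(\cD\cap\cE')}{\dim(\cD\cap\cE)}
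=\frac{\dim\cD}{|L|}\cdot\frac{\dim(\cD'\cap\cE)}{\dim(\cD\cap\cE)}.$$
Multiplying this by the same formula for $\cD'$ we obtain $|I||J|=|A|$, which proves (iv).
\qed

Now put $\cC^1=\cC$, $\cC^{k+1}=(\cC^k)_\ad$ and $\cZ_k=(\cC^{k+1})'$. Then $\cZ_1=\cC_\pt$, and $(\cZ_k)_\ad\subset\cZ_{k-1}$ by (\ref{co}). We define
$$\cE(\cC)=\bigvee_{k\ge1}\,(\cC^{k+1}\cap\cZ_k).$$

\begin{pr}\label{P2}
The subcategory $\cE=\cE(\cC)$ is Tannakian and satisfies $(\cE')_\ad\subset\cE$.
\end{pr}
\proof
For $j\le k$ the category $\cZ_j\subset\cZ_k$ centralizes $\cC^{k+1}$. So $\cE$ is symmetric. It has odd dimension and is therefore Tannakian. By the modular law and induction on $j$,
$$\bigcap_{k\le j}(\cZ_k\vee\cC^{k+1})=\cC^{j+1}\vee\bigvee_{k\le j}(\cC^k\cap\cZ_k).$$
For large $j$ this reads $\cE'=\bigvee_k(\cC^k\cap\cZ_k)$. Finally,
$(\cC^k\cap\cZ_k)_\ad\subset\cC^{k+1}\cap\cZ_{k-1}\subset\cE$.
\qed

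\begin{de}
A triple $(L,A,\ph)$ is called admissible if the category $\cC=\cC(L,A,\ph)$ satisfies $\cE(\cC)=\Rep(L)$. The set of classes $\ph$ with this property is denoted by $\HQ(L,A)_\sharp$.
\end{de}

Braided equivalences preserve $\cE(\cC)$. So Propositions \ref{P1} and \ref{P2} show that (\ref{scheme}) is the set of equivalence classes of modular categories. The pointed categories are those with $L=1$.

\section{Admissible triples of dimension $\le p^8$}\label{S3}

We fix a triple $(L,A,\ph)$, keep the above notation, and put $\cE=\Rep(L)$ and
$$N=A\cap G^2 .$$
This is the image of the map $H_2(L,\ZZ)\to A$ defined by $\alpha$. Lemma \ref{L1} gives
\begin{equation}\label{supp}
S(\cC^k)=G^k,\qquad \cE\cap\cZ_k=\Rep(L/L^{k+1}),\qquad A\cap S(\cC_\pt)=N^\perp.
\end{equation}

\begin{lm}\label{L2}
Let $X$ be simple with support $\{g\}$, where $g\in Z(G)$ has image $y\in L$. Then $X\otimes X^*\in\Rep(L)$, and $y$ acts trivially on it.
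\end{lm}
\proof
The first claim is clear. Let $V\subset X\otimes X^*$ be irreducible. Then $y$ acts on $V$ by a scalar $\chi$, which is the double braiding of $V$ and $X$. Since $X\subset V\otimes X$ and the twist $\theta_V$ equals $1$, the balancing axiom gives $\theta_X=\chi\theta_X$.
\qed

\begin{lm}\label{L3}
An admissible triple has the following properties.
\begin{itemize}
\item[(A)] $S(\cC_\pt)\subset A$.
\item[(B)] The subgroup $N\subset A$ is non-degenerate.
\item[(C)] If $c\ge2$ and $|L^c|=p$, then no element of $Z(G)$ maps to a generator of $L^c$.
\end{itemize}
\end{lm}
\proof
We have $\cE=\cE(\cC)\subset\cC^2$, hence $\cC_\pt\subset\cE'$. This is (A).

An element $a\in N\cap N^\perp$ is the support of an invertible object $X$ by (\ref{supp}). By Lemma \ref{L1}(i) we have $X\in\cC^2$. So $X\in\cC^2\cap\cZ_1\subset\cE$, and $a=0$. This proves (B).

Suppose that $g\in Z(G)$ maps to a generator of $L^c$, and let $X$ be simple with support $\{g\}$. By Lemma \ref{L2} we have $X\otimes X^*\in\Rep(L/L^c)\subset\cZ_{c-1}$. Hence $X$ centralizes $\cC^{c+1}$ by (\ref{co}). It also centralizes $\Rep(L/L^c)=\cE\cap\cZ_{c-1}$. Each term $\cC^{k+1}\cap\cZ_k$ of $\cE(\cC)$ lies in one of these two subcategories. Thus $X\in\cE'$, which contradicts $g\notin A$.
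\qed

Let $\He$ be the non-abelian group of order $p^3$ and exponent $p$.

\begin{pr}\label{P3}
Let $L\neq1$ and $|L|^2|A|\le p^8$. The triple $(L,A,\ph)$ is admissible if and only if $N$ is non-degenerate and one of the following holds:
$$\begin{array}{rll}
{\rm I}:&L\cong\FF^2,& N\cong\FF;\\
{\rm II}:&L\cong\FF^3,& N=0\mbox{ and $\cC$ is not pointed};\\
{\rm III}:&L\cong\He,& N\cong\FF;\\
{\rm IV}:&L\cong\FF^3,& N=A\cong\FF^2;\\
{\rm V}:&L\cong\He,& N=A\cong\FF^2.
\end{array}$$
\end{pr}
\proof
We first show that the conditions are necessary. By (B), $N$ is non-degenerate.

\subsubsection*{Case 1: $L$ is abelian}
For $g\in Z(G)$ let $o(g)\in H^2(L)$ be the obstruction to an equivariant structure on the invariant object $g\in\cB$. We regard $o(g)$ as an alternating form on $L$. The map $o$ is a homomorphism with kernel $S(\cC_\pt)$. So $|o(A)|=|N|$ by (\ref{supp}).

A simple object $X$ with support $\{g\}$ is given by an irreducible projective representation $\rho$ of $L$ with class $o(g)$, and $X\otimes X^*=\rho\otimes\rho^*$. By Lemma \ref{L2}, the image of $g$ in $L$ acts in $\rho$ by a scalar. Hence it lies in the radical of $o(g)$.

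Let $N=0$. Then $G$ is abelian and $o$ vanishes on $A$. So $o$ defines an alternating trilinear form $\nu$ on $L$, and
\begin{equation}\label{nu}
S(\cC_\pt)/A\mbox{ is the radical of }\nu,\qquad \cC\mbox{ is pointed}\iff\nu=0 .
\end{equation}
So far we have not used admissibility. By (A) the radical of $\nu$ is trivial. Alternating trilinear forms vanish on groups of rank at most two, and they have a non-trivial radical on $\ZZ/p^2\oplus\FF^2$ and on $\FF^4$. As $|L|\le p^4$, we get type II.

Let $N\ne0$. Then $|L|\le p^3$, and $N$ is the image of the commutator map $\Lambda^2L\to A$. Apart from types I and IV there remain the groups $L=\ZZ/p^2\oplus\FF$ and $L=\FF^3$ with $|N|=p$. In both cases $R=Z(G)/A$ has order $p$ and $L/R\cong\FF^2$. The group $Z(G)$ is generated by elements outside $A$. So $o(Z(G))$ consists of alternating forms on $L/R$ and has order at most $p$. Since $|o(A)|=p$, the kernel of $o$ is not contained in $A$. This contradicts (A).

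\subsubsection*{Case 2: $L$ is not abelian}
In a non-abelian group of order at most $p^4$ the last non-trivial term $L^c$ has order $p$. If $|L|=p^4$, then $G=L$, which contradicts (C). So $|L|=p^3$, and (C) gives $1\ne G^3\subset N$. The non-abelian group of exponent $p^2$ has trivial Schur multiplier, hence $L=\He$.

For later use we describe an arbitrary central extension $G$ of $\He$. Put $U=\He/\He^2$, lift a basis $x_1,x_2$ of $U$ to $g_1,g_2\in G$, and let $z=[g_1,g_2]$, where $[g,h]=g^{-1}h^{-1}gh$. Then $g\mapsto[z,g]$ induces a homomorphism
$$\kappa:U\to A$$
with image $G^3$. We have $1=[g_1^p,g_2]=z^p[z,g_1]^{\binom p2}=z^p$. Hence $G^2$ has exponent $p$ and $N=G^3=\im\kappa$. So we get type III or V.

\subsubsection*{Sufficiency}
In types I, III, IV and V we have $Z(G)=A$. In type II the form $\nu$ is non-zero, so it has trivial radical. Hence (A) holds in all types, which means that $\cZ_1\subset\cE'$ and $\cE\subset\cC^2$.

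Since $G^3\subset A$, all the categories $\cC^{k+1}\cap\cZ_k$ lie in $\cE'$. The group $A\cap G^{k+1}$ equals $N$ or $0$, so it is non-degenerate. Lemma \ref{L1}(iv) now gives $S(\cC^{k+1}\cap\cZ_k)=1$. Therefore
$$\Rep(L/L^2)=\cE\cap\cZ_1\ \subset\ \cE(\cC)\ \subset\ \cE .$$
If $\cE(\cC)\neq\cE$, then $L=\He$ and $\cE(\cC)=\Rep(L/L^2)$. In this case $G^2\subset S(\cE(\cC)')$. Proposition \ref{P2} and Lemma \ref{L1}(ii) then give $G^3=1$, which contradicts $N\ne0$.
\qed

\section{Modular categories of dimension $\le p^8$}\label{S4}

In all five types $U=L/L^2$ is an $\FF$-vector space, and $GL(U)$ is the outer automorphism group of $L$. We fix a basis $x_1,x_2,\dots$ of $U$ with dual basis $\sigma_1,\sigma_2,\dots$. We write $A=N\perp W$ and $\alpha=\alpha_N+\beta$. The component $\beta$ vanishes on $H_2(L,\ZZ)$, so
$$\beta\in\Ext(U,W)=\Hom(U,\bar W),\qquad\mbox{where }\bar W=W/pW .$$
Furthermore, we put
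$$d_3=\gcd(p-1,3),\qquad d_4=\gcd(p-1,4).$$
For a non-degenerate plane over $\FF$ we put $\delta=1$ if it is hyperbolic and $\delta=0$ if it is anisotropic.

Recall that $H^*(U,\FF)=\Lambda U^*\otimes S(\fb U^*)$, where $\fb$ is the Bockstein operator, and that the map $H^k(U,\FF)\to H^k(U)$ is onto with kernel $\ker\fb$. In particular
$$H^3(U)=\Lambda^3U^*\oplus S^2U^*,$$
where $\sigma\cup\fb\sigma'$ corresponds to the quadratic form $\sigma\sigma'$. The values of this form are the restrictions of the class to the cyclic subgroups.

\begin{lm}\label{L4}
\begin{itemize}
\item[(i)] For $\beta\in\Hom(U,\bar W)$ we have $\la\beta\cup\beta\ra=0$. The group $\la\beta\cup\Hom(U,W)\ra$ consists of the forms in $S^2U^*$ that vanish on $\ker\beta$.
\item[(ii)] Let $\dim U\le3$ and $pA=0$. Write $\alpha\in H^2(U,A)$ as $\omega+\fb\lambda$ with $\omega\in\Lambda^2U^*\otimes A$ and $\lambda\in U^*\otimes A$. Then $\la\alpha\cup\alpha\ra=0$ if and only if the trilinear form $\la\omega(u,v),\lambda(w)\ra$ is alternating.
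\end{itemize}
\end{lm}
\proof
The class $\beta$ is a sum of integral classes tensored with elements of $W$. Every homomorphism $\ZZ\to\TT$ factors through $\ZZ[1/p]$, so $\la\beta\cup\beta\ra=0$. The class $\la\beta\cup\tau\ra$ is the quadratic form $\la\beta(u),\tau(u)\ra$, and the $p$-torsion subgroup of $W$ is dual to $\bar W$. This proves (i).

In (ii) only the term $2\la\omega\cup\fb\lambda\ra$ survives in $H^4(U)$. On $\Lambda^2U^*\otimes\fb U^*$ the operator $\fb$ is the Koszul differential, whose kernel is $\Lambda^3U^*$.
\qed

Next let $L=\He$ and $pA=0$. In a group of class at most three,
$$(gh)^p=g^ph^p\,[h,g]^{\binom p2}\,[[h,g],g]^{\binom p3}\,[[h,g],h]^{\binom p2+2\binom p3}.$$
So $g\mapsto g^p$ induces a map $\pi:U\to A$. It is linear for $p\ge5$. For $p=3$ it is odd and satisfies
\begin{equation}\label{three}
\pi(x_1\pm x_2)=\pi(x_1)\pm\pi(x_2)\mp\kappa(x_1)+\kappa(x_2).
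\end{equation}
By Lewis \cite{Le}, the groups $H^2(\He)$, $H^3(\He)$ and $H^4(\He)$ have orders $p^2$, $p^4$ and $p^3$. The classes with $\kappa=0$ form the subgroup $\Ext(U,A)$, on which $\pi$ is an arbitrary linear map. So by the universal coefficient theorem, a class $\alpha\in H^2(\He,A)$ is determined by $\kappa$, $\pi(x_1)$ and $\pi(x_2)$, and these can be prescribed freely.

\begin{lm}\label{L5}
Let $pA=0$ and $\alpha\in H^2(\He,A)$.
\begin{itemize}
\item[(i)] We have $\la\alpha\cup\alpha\ra=0$ if and only if $\la\kappa(u),\pi(u)\ra=0$ for all $u\in U$.
\item[(ii)] Inflation embeds $S^2U^*$ in $H^3(\He)$ with index $p$. For $\tau\in\Hom(U,A)$, the class $\la\alpha\cup\tau\ra$ lies in $S^2U^*$ if and only if the form $\la\kappa(u),\tau(v)\ra$ is symmetric. If so, it vanishes if and only if $\la\pi(u),\tau(u)\ra=0$ for all $u$.
\end{itemize}
\end{lm}
\proof
For $u\neq0$ let $V_u\cong\FF^2$ be the preimage of $\FF u$ in $\He$. By Lemma \ref{L4}(ii), the restriction of $\la\alpha\cup\alpha\ra$ to $V_u$ vanishes if and only if $\la\kappa(u),\pi(u)\ra=0$. So for (i) it suffices to show that $H^4(\He)\to\prod_uH^4(V_u)$ is injective. Let $\eta\in H^2(\He,\FF)$ have $\kappa=\sigma'$. Then $\eta\cup\fb\sigma$ restricts on $V_u$ to $\sigma'(u)\sigma(u)$ times a fixed non-zero class. Hence the image has at least $p^3$ elements, and the map is injective.

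Inflation is injective on $S^2U^*$, as one sees on cyclic subgroups. Consider the pull-back to the integral Heisenberg group. It kills $S^2U^*$, because $H^3(\ZZ^2,\TT)=0$. The Heisenberg manifold is a circle bundle over a torus. With suitable orientations, $\sigma_1$ and $-\sigma_2$ are Poincar\'e dual to the tori lying over the circles $x_2$ and $x_1$. Therefore $\la\alpha\cup\tau\ra$ pulls back to
$$\pm\big(\la\kappa(x_1),\tau(x_2)\ra-\la\kappa(x_2),\tau(x_1)\ra\big).$$
This is non-zero for suitable $\alpha$ and $\tau$. As $|H^3(\He)|=p^4$, the kernel of the pull-back is exactly $S^2U^*$. The last claim follows by restriction to cyclic subgroups.
\qed

For types I--IV we define subgroups $\Gamma\subset GL(U)$. In type IV we put $P=\FF x_2\oplus\FF x_3$ and fix a form $h$ on $P$ that is isometric to $A$.
$$\begin{array}{rl}
{\rm I}:&\Gamma=\{g\mid\det g=\pm1\},\\
{\rm II}:&\Gamma=SL(U),\\
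{\rm III}:&\Gamma=\{g\mid gx_1=ax_1+cx_2,\ gx_2=bx_2,\ a^2b=\pm1\},\\
{\rm IV}:&\Gamma=\{g\mid gx_1\in ax_1+P,\ gP=P,\ a\,g|_P\in O(h)\mbox{ for some }a\in\FF^\times\}.
\end{array}$$

\begin{pr}\label{P4}
Fix one of the types I--IV and the metric groups $N$ and $W$. The isomorphism classes of admissible triples with these data correspond bijectively to the orbits of $\Gamma\times O(W)$ on the set of pairs
$$(\beta,q),\qquad\beta\in\Hom(U,\bar W),\quad q\in S^2(\ker\beta)^* .$$
\end{pr}
\proof
We begin with $\alpha_N$ in types I, III and IV. By Lemma \ref{L4}(i), the condition $\la\alpha\cup\alpha\ra=0$ involves only $\alpha_N$.

In types I and IV write $\alpha_N=\omega+\fb\lambda$. The surjections $\omega:\Lambda^2U\to N$ form one $GL(U)$-orbit. In type IV we may assume that $\omega(P,P)=0$ and that $\omega(x_1,\cdot):(P,h)\to N$ is an isometry. In both types an alternating form $\la\omega(u,v),\lambda(w)\ra$ must vanish. So Lemma \ref{L4}(ii) gives the condition $\lambda=0$. Then $\la\alpha_N\cup\Hom(U,N)\ra=\Lambda^3U^*$.

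In type III we identify $N$ with $\FF$ and may assume $\kappa=\sigma_1$. By Lemma \ref{L5}(i), the map $\pi$ of $\alpha_N$ has to vanish outside $\FF x_2$. There is exactly one solution. It is $\pi=0$ for $p\ge5$, and $\pi(x_1)=0$, $\pi(x_2)=1$ for $p=3$ by (\ref{three}). By Lemma \ref{L5}(ii) we have $\la\alpha_N\cup\sigma_1\ra=0$, while $\la\alpha_N\cup\sigma_2\ra$ spans a complement of $S^2U^*$.

Thus in all three types $\alpha_N$ is unique up to $GL(U)$, and the fibre $\Phi\subset\HQ(L,N)$ over it is a torsor under $S^2U^*$. An element $g$ replaces $\omega$ by $g^*\omega$ and $\kappa$ by $\det(g)\,\kappa\circ g$. So the stabilizer of $\alpha_N$ in $GL(U)\times O(N)$ projects isomorphically onto $\Gamma$. It acts affinely on $\Phi$.

\medskip\noindent{\bf Claim.} $\Gamma$ has a fixed point $\ph_0\in\Phi$.

\medskip\noindent
Put $P=\FF x_2$ in types I and III. The maps $x_1\mapsto x_1+v$, $v\in P$, that fix $P$ pointwise form a Sylow $p$-subgroup of $\Gamma$. By averaging, it suffices to find a fixed point of this subgroup. The group $\Gamma$ also contains the involution that fixes $x_1$ and is $-1$ on $P$. We take a fixed point of this involution as the origin of $\Phi$.

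Write a quadratic form as $q(tx_1+y)=ct^2+2t\,\ell(y)+r(y)$ with $y\in P$. The affine action is given by a cocycle $v\mapsto(c_v,\ell_v,r_v)$. By the choice of origin, $c_v$ and $r_v$ are even in $v$. The cocycle identity shows first that $r_v$ is additive, hence zero. Then it shows that $\ell_v$ is additive and that
$$c_{v+w}=c_v+c_w+2\ell_v(w).$$
So $\ell_v(w)$ is symmetric. The function $c_v-\ell_v(v)$ is additive and even, hence zero. Thus the cocycle is the coboundary of the form $tx_1+y\mapsto\ell_y(y)$. This proves the claim.

\medskip
Now we add $W$. In all four types $\bar U=U/\ker\beta$ has dimension at most two. By Lemma \ref{L4}(i) there is exactly one class in $\HQ(\bar U,W)$ over $\beta$. Let $\ph_\beta$ be its inflation to $L$. It depends naturally on $\beta$. By (\ref{Q}) and Lemma \ref{L4}(i), the classes over $\alpha_N+\beta$ in types I, III and IV are
\begin{equation}\label{param}
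\ph_0+\ph_\beta+\tilde q,\qquad\tilde q\in S^2U^*,
\end{equation}
and two of them coincide if and only if the forms $\tilde q$ have the same restriction $q$ to $\ker\beta$. This parametrization is equivariant for $\Gamma\times O(W)$. Since isomorphisms of triples preserve $N$ and $W$, the assertion follows for these types.

In type II the classes over $\beta$ are $\psi+\ph_\beta+\tilde q$ with $\psi\in\Lambda^3U^*$. We show that $\cC$ is pointed if and only if $\psi=0$. For abelian $G$, the centre of $\Vect_G^\Omega$ is pointed if and only if the alternation of $\Omega$ is trivial, see \cite{GMN}. By (\ref{centre}) the same criterion holds for $\cC$. The category attached to $\bar U$ and $\beta$ is pointed by (\ref{nu}), and the associator for $\ph_\beta$ is inflated from its associator. So the associator for $\ph_\beta$ has trivial alternation. Adding $\tilde q$ does not change the alternation, whereas adding $\psi\neq0$ does. Hence the admissible classes are those with $\psi\ne0$. We normalize $\psi$ to $\ph_0=\sigma_1\sigma_2\sigma_3$, whose stabilizer is $SL(U)$, and arrive at (\ref{param}) again.
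\qed

For the orbit computations we need two preparations. The first is the following lemma.

\begin{lm}\label{L6}
Let $(P,h)$ be a non-degenerate plane. The number of $O(h)$-classes of self-adjoint operators $T$ with a given characteristic polynomial is $2$ if the polynomial has two distinct roots in $\FF$, it is $1$ if the polynomial is irreducible, and it is $1+2\delta$ if there is a double root. So for each value of the trace there are
$$k=\tfrac12(3p-1)+2\delta$$
classes. Multiplication by a non-zero square fixes each nilpotent class.
\end{lm}
\proof
If $T$ is not scalar, then $P$ is free of rank one over $R=\FF[T]$. The non-degenerate forms for which $T$ is self-adjoint form a torsor under $R^\times$. Their isomorphism classes form a torsor under $R^\times/R^{\times2}$, and $r\in R^\times$ multiplies the discriminant by the norm of $r$.

For $R=\FF\times\FF$ there are four classes, given by the square classes of $h$ on the eigenlines, and two of them belong to each $\delta$. For $R=\FF_{p^2}$ there is one class for each $\delta$. For $R=\FF[t]/(t^2)$ there are two classes, both hyperbolic. If $T$ is nilpotent, they are distinguished by the square class of the rank one form $h(Ty,y)$.
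\qed

The second preparation concerns $W$. A metric group is an orthogonal sum of homogeneous groups $(\ZZ/p^j)^{r_j}$. Each non-zero summand has one of two types, and these data are a complete invariant \cite{W}. Let $l$ and $v$ be the numbers of $O(W)$-orbits of lines and of non-zero vectors in $\bar W$. Let $w$ be the number of orbits of non-zero elements of $\Lambda^2\bar W$ up to sign. For $|W|\le p^3$ we have:
$$\begin{array}{c|c|ccc|cc}
W&\mbox{forms}&l&v&w&n_{\rm I}(W)&n_{\rm II}(W)\\\hline
0&1&0&0&0&p+2&p+4\\[0.4ex]
\ZZ/p^j&2&1&\frac{p-1}2&0&2p+2&2p+6\\[0.4ex]
\FF^2&\delta=0,1&2+\delta&p-1+\delta&\frac{p-1}2&\frac{7p+3}2+3\delta&4p+8+5\delta\\[0.4ex]
\ZZ/p^2\oplus\FF&4&2&p-1&\frac{p-1}2&\frac{7p+3}2&\\[0.4ex]
\FF^3&2&3&p&p&4p+5&
\end{array}$$
For cyclic $W$ this holds because $O(W)=\{\pm1\}$. For $\FF^2$ and $\FF^3$ it follows from Witt's theorem. For $\ZZ/p^2\oplus\FF$, take orthogonal generators $e$ and $f$ of orders $p^2$ and $p$. Then the image of $O(W)$ in $GL(\bar W)$ consists of all maps $e\mapsto\pm e+tf$, $f\mapsto\pm f$ with independent signs. The last two columns of the table result from the next proposition.

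\begin{pr}\label{P5}
The numbers of orbits in Proposition \ref{P4} are as follows.
\begin{itemize}
\item[\rm I:] $n_{\rm I}(W)=p+2+l+2v+w$.
\item[\rm II:] $n_{\rm II}(W)=p+4+3l+2v$, increased by $p$ if $W\cong\FF^2$.
\item[\rm III:] $2p+2+d_4$ if $W=0$, and $4p+1+\frac32d_4$ if $W\cong\FF$.
\item[\rm IV:] $3p^2+9p+6+\frac32d_4$ if $\delta=1$, and $3p^2+5p-1+\frac12d_4$ if $\delta=0$.
\end{itemize}
\end{pr}
\proof
We list the orbits.

\subsubsection*{Type I}
If $\beta=0$, then $q$ is a binary form. The non-degenerate forms are classified by their determinant, and there are three orbits of degenerate forms. This gives $p+2$ orbits.

If $\beta$ has rank one, we may assume $\ker\beta=\FF x_1$. The pair $(y,c)=(\beta(x_2),q(x_1))$ is then determined up to $O(W)$ and $(y,c)\mapsto(ty,t^{-2}c)$. There are $l$ orbits with $c=0$, and $v$ orbits for each of the two square classes of $c\ne0$.

If $\beta$ has rank two, its $\Gamma$-orbit is given by $\pm\beta(x_1)\wedge\beta(x_2)$. This gives $w$ orbits.

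\subsubsection*{Type II}
If $\beta=0$, there are $p-1$ orbits of non-degenerate ternary forms, classified by the determinant, and five orbits of degenerate ones.

If $\beta$ has rank one, we may assume $\ker\beta=\FF x_1\oplus\FF x_2$. An element of $GL(\ker\beta)$ rescales $\beta(x_3)$ by the inverse of its determinant. The stabilizer of a non-degenerate $q$ has the determinants $\pm1$, and that of a degenerate $q$ has all determinants. This gives $2v+3l$ orbits.

If $\beta$ has rank two, then $W\cong\FF^2$, and we may assume $\ker\beta=\FF x_1$. Then $q(x_1)\det(\beta(x_2),\beta(x_3))^2\in\FF$ is a complete invariant. This gives $p$ orbits.

\subsubsection*{Type III}
Let $\beta=0$. If $q(x_2)\ne0$, we can reach $q=r\sigma_1^2+s\sigma_2^2$ with $s\neq0$. The pair $(r,s)$ is unique up to $(r,s)\mapsto(a^2r,a^{-4}s)$. This gives $d_4$ orbits with $r=0$ and $2(p-1)$ orbits with $r\neq0$. The forms with $q(x_2)=0$ make up the orbit of $\sigma_1\sigma_2$ and three orbits of multiples of $\sigma_1^2$. The total is $2p+2+d_4$.

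Let $\beta\ne0$, so that $W\cong\FF$. If $\beta(x_2)=0$, we can reach $\beta=\sigma_1$, and then $q(x_2)\in\FF$ is a complete invariant. This gives $p$ orbits. Otherwise we can reach $\beta=t\sigma_2$. With $c=q(x_1)$, the pair $(t,c)$ is unique up to $(t,c)\mapsto(\pm a^{-2}t,a^2c)$. This gives $\frac12d_4$ orbits with $c=0$ and $p-1$ orbits with $c\ne0$.

\subsubsection*{Type IV}
Here $W=0$. Write $q(tx_1+y)=ct^2+2t\,h(e,y)+h(Ty,y)$ with $e\in P$ and $T$ self-adjoint. Apart from $O(h)$, the group $\Gamma$ acts by
\begin{align*}
(c,e,T)&\mapsto(a^2c,\ e,\ a^{-2}T),&&a\in\FF^\times,\\
(c,e,T)&\mapsto(c+2h(e,y)+h(Ty,y),\ e+Ty,\ T),&&y\in P.
\end{align*}

Suppose $e\in\im T$. Then we can reach $e=0$, and this determines $c$ for the given $T$. By Lemma \ref{L6} there are $2pk$ orbits with $c\ne0$. For $c=0$ we count the classes of $T$ modulo multiplication by squares:
\begin{itemize}
\item There are $2k$ orbits with non-zero trace and $1+2\delta$ nilpotent orbits.
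\item There are $\frac12d_4$ traceless orbits for which the scalar $T^2$ is a non-square. They are given by the class of $T^2$ modulo fourth powers.
\item The remaining operators have eigenvalues $\pm t\neq0$. If $d_4=2$, we can reach $t=1$ and get two orbits. If $d_4=4$, there are two square classes of $t$, and multiplication by the square $-1$ interchanges the eigenvalues. The square classes of $h$ on the two eigenlines agree for $\delta=1$ and differ for $\delta=0$. In either case there are $d_4$ orbits for $\delta=1$ and two orbits for $\delta=0$.
\end{itemize}

Suppose $e\notin\im T$. Then we can reach $c=0$, and only the class of $e$ modulo $\im T$ matters:
\begin{itemize}
\item For $T=0$ there are $p-1+\delta$ orbits, given by $h(e,e)$.
\item If $\ker T$ is an anisotropic line, the invariants are the square class of the non-zero eigenvalue, the square class of $h$ on $\ker T$, and $\pm e\in\ker T$. This gives $2(p-1)$ orbits.
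\item If $\ker T$ is an isotropic line, we can normalize it and the class of $e$ by $O(h)$. Then $T$ is left modulo squares. This gives $2\delta$ orbits.
\end{itemize}
Adding up these numbers we obtain the assertion.
\qed

\begin{pr}\label{P6}
Fix the plane $A$. For $p\ge5$ the number of isomorphism classes of admissible triples of type V is
$$\tfrac12(5p^2-3p)+2\delta p+(d_3-1)(1+2\delta).$$
For $p=3$ it is $12$ if $\delta=1$ and $15$ if $\delta=0$.
\end{pr}
\proof
We identify $A$ with $U$ by means of $\kappa$, and denote the resulting form on $U$ by $h$. This removes the action of $O(A)$. An element $g\in GL(U)$ now replaces $h$ by $\det(g)^2g^*h$. The stabilizer of $h$ is $C\times O(h)$, where $C$ is the group of scalars $\zeta$ with $\zeta^3=1$. It has order prime to $p$, so all its affine actions have fixed points. Hence the orbits over a class $\alpha$ correspond to the orbits of the stabilizer of $\alpha$ on the group $Q_\alpha$ of (\ref{Q}).

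Define $J\in GL(U)$ by $h(u,Jv)=\det(u,v)$. By Lemma \ref{L5}(i), the condition on $\alpha$ is
$$\pi(u)=\mu(u)\,Ju$$
for a function $\mu$ on the set of lines in $U$. By Lemma \ref{L5}(ii), $Q_\alpha$ is the cokernel of a map from the space of self-adjoint operators $\tau$ to $S^2U^*$. The kernel $K_\alpha$ of this map consists of those $\tau$ that preserve every line on which $\mu$ is non-zero.

Suppose that the stabilizer of $\alpha$ is $O(h)$. Let $S_0$ be the $O(h)$-module of traceless self-adjoint operators. Then $S^2U^*\cong\FF\oplus S_0$, and multiplication by $J$ gives $S_0\otimes\det\cong S_0$. Since $g$ acts on $A$ by $\det(g)g$, the self-adjoint $\tau$ form the module $\det\oplus S_0$, where $\det$ is the line of scalars. Consequently:
\begin{itemize}
\item[(a)] If $K_\alpha$ consists of the scalars, then $Q_\alpha$ is the trivial module $\FF$. There are $p$ orbits.
\item[(b)] If $K_\alpha$ consists of the operators that are diagonal in an orthogonal basis, then $Q_\alpha\cong\FF\oplus\chi$. Here $\chi$ is the character on the traceless elements of $K_\alpha$. It takes the value $-1$ on a diagonal reflection. For $p=3$ there are $3\cdot2=6$ orbits.
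\end{itemize}

Let $p\ge5$. Then $\pi$ is linear, so $\mu$ is a constant, and $g$ multiplies it by $\det(g)^2$. If $\mu\ne0$, the form $\mu^{-1}h$ transforms in the ordinary way. So there are $p-1$ orbits of pairs $(h,\mu)$ with the given $\delta$, each with stabilizer $O(h)$. By (a) they contribute $p(p-1)$ classes.

If $\mu=0$, then $Q_\alpha=S^2U^*$. Comparing stabilizers we see that the forms $h$ with the given $\delta$ fall into $|C|=d_3$ orbits. For each of them we have to count the $C$-orbits on the $pk$ classes of Lemma \ref{L6}. A non-trivial element of $C$ fixes exactly the $1+2\delta$ nilpotent classes. By Burnside's lemma we get $pk+(d_3-1)(1+2\delta)$ classes in total. This proves the assertion for $p\ge5$.

Let $p=3$. We may assume $h={\rm diag}(1,\epsilon)$, where $\epsilon=-1$ for $\delta=1$ and $\epsilon=1$ for $\delta=0$. Then $Jx_1=-\epsilon x_2$ and $Jx_2=x_1$. Equation (\ref{three}) has exactly three solutions, namely
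$$\big(\mu(x_1),\,\mu(x_2),\,\mu(x_1+x_2),\,\mu(x_1-x_2)\big)=(t+\epsilon,\ t+1,\ t,\ t),\qquad t\in\FF .$$
The group $O(h)$ acts on this affine line with linear part $\det^2=1$. Its order is prime to $3$, so it acts trivially. For $t=0,1,2$, the function $\mu$ is non-zero on $2,3,3$ lines if $\epsilon=-1$, and on $2,4,2$ lines if $\epsilon=1$. Whenever there are only two such lines, they are orthogonal and (b) applies. Otherwise (a) applies. This gives $6+3+3$ and $6+3+6$ classes, respectively.
\qed

The number of metric groups of order $p^n$ is the coefficient of $t^n$ in
$$\prod_{j\ge1}\frac{1+t^j}{1-t^j}=1+2t+4t^2+8t^3+14t^4+24t^5+40t^6+64t^7+100t^8+\cdots .$$
So (\ref{scheme}) and Propositions \ref{P3}--\ref{P6} give our first main result.

\begin{theo}\label{T1}
Let $p$ be an odd prime and $n\le8$. A modular category of dimension $p^n$ is braided equivalent to exactly one category in the following list. In items 2--5 the class $\ph$ is given by (\ref{param}), and $(\beta,q)$ runs through the orbits listed in the proof of Proposition \ref{P5}.
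\begin{enumerate}
\item $\cC(A)$ with $|A|=p^n$;
\item $\cC(\FF^2,N\perp W,\ph)$ with $|N|=p$ and $|W|=p^{n-5}$;
\item $\cC(\FF^3,W,\ph)$ with $|W|=p^{n-6}$;
\item $\cC(\He,N\perp W,\ph)$ with $|N|=p$ and $|W|=p^{n-7}$;
\item $\cC(\FF^3,N,\ph)$ with $N\cong\FF^2$ and $n=8$;
\item $\cC(\He,N,\ph)$ with $N\cong\FF^2$ and $n=8$, where $\ph$ runs through the orbits listed in the proof of Proposition \ref{P6}.
\end{enumerate}
The numbers of these categories for $n\ge5$ are
$$\begin{array}{c|l}
n=5&2p+28\\
n=6&9p+52\\
n=7&30p+100+2d_4\\
n=8&11p^2+93p+178+8d_4+4d_3\ \mbox{ for }p\ge5,\qquad561\ \mbox{ for }p=3.
\end{array}$$
\end{theo}

It remains to single out the centres. A metric group is called metabolic if it has a subgroup $I$ with $I=I^\perp$.

\begin{theo}\label{T2}
Let $p$ be an odd prime. The Morita classes of fusion categories of dimension $p^4$ correspond bijectively to those categories in Theorem \ref{T1} for which $n=8$ and the metric group is metabolic. Every class contains a pointed category. There are $311$ classes for $p=3$, and
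$$\frac{11p^2+103p+214+9\gcd(p-1,4)+6\gcd(p-1,3)}2$$
classes for $p\ge5$.
\end{theo}
\proof
Let $\cC=\cC(L,A,\ph)$. If $I=I^\perp\subset A$, then the objects with support in $I$ form a Tannakian subcategory of dimension $|L||I|=\sqrt{\dim\cC}$. So $\cC$ is the centre of a pointed fusion category \cite[Theorem 4.64]{DGNO2}. Conversely, if $\cC$ is a centre, then $\cC(A)$ is Witt trivial by (\ref{centre}). Hence $A$ is metabolic \cite[\S5.3]{DMNO}. Together with \cite[Theorem 3.1]{ENO2} this proves the first two assertions.

Each homogeneous summand $(\ZZ/p^j)^{r_j}$ of $A$ defines a form on $\FF^{r_j}$. The group $A$ is metabolic if and only if the sum of these forms over the odd $j$ is hyperbolic. Let $|A|$ be an even power of $p$. If some odd $j$ occurs, then changing the type of the lowest such summand interchanges the metabolic and the non-metabolic groups. So $14+\frac12(100-14)=57$ metric groups of order $p^8$ are metabolic. Likewise, in types I and III there is exactly one suitable $N$ for each $W$. We obtain the following contributions:
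$$\begin{array}{c|l}
\mbox{pointed}&57\\[0.4ex]
{\rm I}&2(2p+2)+4\cdot\frac{7p+3}2+2(4p+5)=26p+20\\[0.4ex]
{\rm II}&2(2p+6)+(4p+13)=8p+25\\[0.4ex]
{\rm III}&8p+2+3d_4\\[0.4ex]
{\rm IV}&3p^2+9p+6+\frac32d_4\\[0.4ex]
{\rm V}&\frac12(5p^2+p)+3d_3-3\ \mbox{ for }p\ge5,\qquad12\ \mbox{ for }p=3.
\end{array}$$
Their sum is the stated number.
\qed

The same count for $n=6$ gives $24$ pointed centres, $2(2p+2)$ centres of type I and $p+4$ centres of type II. The total is $5p+32$, in agreement with the result that \cite{MMU} obtains by a different method.

\end{document}
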